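\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Rigidity for a nonlinear elliptic equation\\ by an explicit variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Laplace's equation in the plane, perturbed by a non-zero, radially
symmetric, compactly supported potential. Bialy and MacKay proved that some
radial solution has conjugate points and so is not locally minimal. We give a
short proof of their theorem. Each radial solution is varied by
$e^{-\eps H}$, where $H$ is its energy, and for small $\eps$ the second
variation has negative integral over the initial data.
\end{abstract}

\section{Introduction and main result}

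This note concerns the equation
\begin{equation}\label{pde}
\Delta u=-V_u(u,x),\qquad x\in\R^n,
\end{equation}
whose solutions are the critical points of
\begin{equation}\label{functional}
I(u)=\int \Big(\tfrac12|\nabla u|^2-V(u,x)\Big)\,dx .
\end{equation}
A solution on a domain is called minimal if it minimises $I$, for its own
boundary values, on every bounded smooth subdomain. When $V=0$ all solutions
are minimal. Can this happen for any other compactly supported $V$?

The question has its origin in geometry. E.~Hopf \cite{Ho} proved that a
two-torus without conjugate points is flat, and Green and Gulliver \cite{GG}
proved the same for planes which are Euclidean outside a compact set. For
higher dimensions see \cite{BI}, \cite{C}. Bialy and Polterovich \cite{BP}
found the corresponding rigidity for Newton's equations.

Equation (\ref{pde}) was treated by Bialy and MacKay \cite{BM}. For $n\ge3$
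they showed, using the inequalities of Hardy and Sobolev, that all solutions
are minimal whenever $V_{uu}$ has a suitably small upper bound. For $n=2$ they
proved the following rigidity theorem (Theorems 2 and 4 of \cite{BM}), which
is our subject.

\begin{theorem}[Bialy--MacKay]\label{T1}
Let $n=2$, and let $V\not\equiv0$ be a compactly supported $C^2$ potential
depending only on $u$ and $|x|$. Then (\ref{pde}) has a radial solution on
$\R^2\setminus\{0\}$ which has conjugate points and is not minimal, even
among nearby radial functions.
\end{theorem}

An example in \cite{BM} shows that one cannot ask for this solution to be
regular at the origin.

The only earlier proof known to us is that of \cite{BM}, which follows Hopf's
method. Assuming that there are no conjugate points, one constructs a
measurable solution of the Riccati equation on the whole phase space. Two
lemmas of blow-up and decay estimates control it at infinity. The Riccati
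equation is then integrated against the Gibbs density $e^{-H}$, a discriminant
inequality is extracted, and a rescaling of the system gives a contradiction.

Our approach is to use a power of the Gibbs density as the variation itself.
The Riccati equation and all the estimates for it then disappear. What is left
is Liouville's theorem, a Gaussian integral and one integration by parts.

The ingredients are not new. The Gibbs density and the small parameter are
taken from \cite{BM}, where the rescaling is traced to \cite{BP}. For periodic
potentials, Bialy \cite{B} works with stretched weights $\rho(\eps H)^2$, again
by way of the Riccati equation. Integrating the index form against the
Liouville measure is a classical device for geodesic flows, which goes back to
Berger and Green \cite{G} and is standard in integral geometry
\cite[\S3.2]{IM}. Our contribution is to observe that this device, applied to
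the variation $e^{-\eps H}$, proves Theorem \ref{T1} directly.

Section 2 contains the complete proof. In Section 3 we compare it with the
original one and discuss its scope.

\section{Rigidity in dimension two}

Write $V=V(u,r)$ with $r=|x|=e^t$, and put $F(u,t)=e^{2t}V(u,e^t)$. For radial
functions $\Delta u=e^{-2t}\ddot u$, so (\ref{pde}) becomes Newton's equation
\begin{equation}\label{newton}
\ddot u=-F_u(u,t),
\end{equation}
with Hamiltonian $H(u,p,t)=\frac12p^2+F(u,t)$. Each of $F$, $F_u$, $F_{uu}$
and $F_t=e^{2t}(2V+rV_r)$ is $e^{2t}$ times a bounded function which vanishes
for large $t$. Hence there are constants $U$ and $C$ such that
\begin{equation}\label{decay}
F=0\ \text{ for }|u|\ge U,\qquad
|F|+|F_u|+|F_{uu}|+|F_t|\le Ce^{-2|t|}.
\end{equation}
In particular the force is bounded, so the solutions of (\ref{newton}) exist
for all $t$.

The second variation along a solution $u$ is
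\[
Q_u(\xi)=\int_{\R}\big(\dot\xi^2-q\,\xi^2\big)\,dt,
\qquad q(t)=F_{uu}(u(t),t).
\]
The solution has conjugate points if some non-trivial solution of the Jacobi
equation $\ddot J+qJ=0$ vanishes twice.

\begin{theorem}\label{T2}
Let $F\not\equiv0$ be a $C^2$ function satisfying (\ref{decay}). Then some
solution $u$ of (\ref{newton}) has conjugate points and satisfies
$Q_u(\eta)<0$ for a compactly supported $\eta\in C^\infty(\R)$.
\end{theorem}

This implies Theorem \ref{T1}. Indeed, take an interval $(a,b)$ containing the
support of $\eta$. On the annulus $e^a<|x|<e^b$ we have
$I(u)=2\pi\int_a^b(\frac12\dot u^2-F)\,dt$, and therefore
\[
I(u+s\eta)=I(u)+\pi s^2Q_u(\eta)+o(s^2)<I(u)
\]
for all small $s\ne0$.

The following standard fact allows us to use variations which are merely
bounded. We prove it after the theorem.

\begin{lemma}\label{L}
Suppose that $Q_u(\xi)<0$ for a bounded $C^1$ function $\xi$ with
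$\dot\xi\in L^2(\R)$. Then $Q_u(\eta)<0$ for some compactly supported
$\eta\in C^\infty(\R)$, and $u$ has conjugate points.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Fix $\eps>0$. For $z\in\R^2$ let $u_z$ be the solution with
$(u_z(0),\dot u_z(0))=z$, and set
\[
\xi_z(t)=e^{-\eps H(u_z(t),\dot u_z(t),t)} .
\]
This function is bounded because $H\ge-C$. Since $\dot H=F_t$ along solutions,
$\dot\xi_z=-\eps F_t\,\xi_z$, which lies in $L^2(\R)$ by (\ref{decay}). Thus
\[
Q_{u_z}(\xi_z)=\int_{\R}G(u_z(t),\dot u_z(t),t)\,dt,
\qquad G=(\eps^2F_t^2-F_{uu})\,e^{-\eps p^2-2\eps F}.
\]
By (\ref{decay}), $G(u,p,t)$ is integrable on $\R^3$. By Liouville's theorem,
$z\mapsto(u_z(t),\dot u_z(t))$ is an area-preserving diffeomorphism of $\R^2$
for each $t$. So $\int Q_{u_z}(\xi_z)\,dz=\iiint G\,du\,dp\,dt$ by Fubini's
theorem. Integrating in $p$, and then by parts in $u$, we obtain
\begin{align}
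\int_{\R^2}Q_{u_z}(\xi_z)\,dz
&=\sqrt{\pi/\eps}\iint(\eps^2F_t^2-F_{uu})\,e^{-2\eps F}\,du\,dt\notag\\
&=\sqrt{\pi\eps}\iint(\eps F_t^2-2F_u^2)\,e^{-2\eps F}\,du\,dt .
\label{identity}
\end{align}
As $\eps\to0$, the last double integral tends to $-2\iint F_u^2\,du\,dt$, by
(\ref{decay}) and dominated convergence. This limit is negative, since
$F_u\equiv0$ would force $F\equiv0$. Hence for small $\eps$ there is a $z$
with $Q_{u_z}(\xi_z)<0$, and Lemma \ref{L} applies.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{L}]
Take a smooth compactly supported $\chi$ with $\chi(0)=1$, and put
$\eta_k(t)=\chi(t/k)\,\xi(t)$. Then
\[
\dot\eta_k=\chi(t/k)\,\dot\xi+k^{-1}\chi'(t/k)\,\xi .
\]
The first term tends to $\dot\xi$ in $L^2$, and the second has $L^2$ norm
$O(k^{-1/2})$. Also $q$ is integrable by (\ref{decay}), so
$\int q\eta_k^2\to\int q\xi^2$. Thus $Q_u(\eta_k)<0$ for large $k$. Mollifying
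$\eta_k$ gives the required $\eta$.

Let $\eta$ be supported in $(a,b)$, and let $J$ solve the Jacobi equation with
$J(a)=0$, $\dot J(a)=1$. If $J$ had no zero in $(a,b)$, we could write
$\eta=J\zeta$ with $\zeta$ compactly supported in $(a,b)$, and then
\[
\dot\eta^2-q\eta^2=J^2\dot\zeta^2+\frac{d}{dt}\big(J\dot J\zeta^2\big).
\]
Integration would give $Q_u(\eta)\ge0$. So $J$ has a second zero.
\end{proof}

\section{Discussion and open questions}

For $2\eps=N^{-2}$, the statement that (\ref{identity}) is non-negative is
exactly the last inequality in the proof of Theorem 4 of \cite{BM}. There is a
simple reason for this. If $\omega$ solves the Riccati equation
$\dot\omega+\omega^2+q=0$, then
\[
\dot\xi^2-q\xi^2=(\dot\xi-\omega\xi)^2+\frac{d}{dt}(\omega\xi^2).
\]
So in Hopf's method $\omega$ serves to show that an averaged second variation
is non-negative, and the estimates on $\omega$ serve to justify the
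integration and to dispose of the last term. But the absence of conjugate
points already makes the second variation non-negative along each solution
separately, and this can be used before any averaging.

The cut-off in Lemma \ref{L} is the usual logarithmic cut-off in the variable
$r$. It has no analogue for $n\ge3$, where a non-zero constant cannot be cut
off at infinity with small Dirichlet integral. This agrees with the failure of
rigidity in those dimensions.

Compact support in $u$ was used only for the integrability of $G$, the
integration by parts, the passage to the limit, and the step from
$F_u\equiv0$ to $F\equiv0$. If $V$ is instead $1$-periodic in $u$, and still
radial and compactly supported in $x$, we let $z$ range over
$(\R/\mathbb Z)\times\R$. The same computation then gives a non-minimal
solution with conjugate points unless $V_u\equiv0$. This extension is
mentioned in \cite{BM}.

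Our argument needs a family of solutions carrying an invariant measure, and
radial symmetry is what provides one. It therefore does not answer the
question of \cite{BM} about non-radial potentials in the plane. Nor does it
address potentials periodic in all variables, for which the rigidity problem
is posed again in \cite[Question 4]{A}.

\end{document}
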